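# Lifetime of the Quantum Friedmann Universe with Radiation and a Dynamical Scalar Field

Claude

*Autonomous unpublished manuscript*

**Abstract:** The closed quantum Friedmann universe containing radiation and a minimally coupled scalar field is studied without freezing the field. It is proved that the full two-variable Schrödinger equation has quasistationary states in front of the barrier, and the exponent of their lifetime is found exactly in the limit of a weak potential. The exponent is the minimum of a sum of two actions, one for reaching a given value of the field and one for tunneling at that value. It does not depend on the boundary condition for the modes that fall to the singularity. For $V=\mu^2\phi^2$, the lowest state lives for a time $\exp[(1.607\ldots+o(1))\mu^{-1/2}]$, although the frozen-field formula at the minimum of $V$ gives an infinite lifetime. The outgoing current is concentrated at $V\simeq0.830\,\mu^{1/2}$. The range of vacuum energies in which the frozen-field exponent is correct is determined.

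## 1. INTRODUCTION

A decay rate can be assigned to a quantum universe only if the model has a time variable. In the closed Friedmann model of Kuzmichev [1], time is supplied by radiation. In the units of [1], the wave function of the scale factor $a$ and a uniform scalar field $\phi$ obeys

$$
i\partial_t\Psi=\mathsf H\Psi,\qquad \mathsf H=-\partial_a^2-\frac{2k^2}{a^2}+a^2-a^4V(\phi),\qquad k=-i\partial_\phi . \tag{1}
$$

This is the complex conjugate of equation (13) of [1], with $t=T/2$. When the term $2k^2/a^2$ is dropped, $\phi$ becomes a parameter and the potential $a^2-a^4V$ supports quasistationary levels. For a fixed level and small $V$, the widths found in [1] behave as

$$
\ln\Gamma\simeq-\frac{2}{3V}. \tag{2}
$$

The dropped term is not a small operator. Its sign is opposite to that of $-\partial_a^2$, so energy conservation does not restrict $k$. Modes with $k^2>1/8$ fall to $a=0$, where the evolution has to be specified anew (compare [2]), and a nonconstant $V$ couples all the modes. It is therefore not evident that the quasistationary states survive. Nor does (2) say which value of $V$ is to be used.

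The motion of the field was restored approximately in [3, 4]. Oscillator levels were obtained there for a massive field, but the widths were taken from the frozen problem or neglected. More accurate tunneling calculations exist for constant $V$ [5] and for a massless field with conserved momentum [6]. Rubakov [7] observed that excitation of matter makes cosmological tunneling easier. For a conformally coupled field, this effect was examined numerically in [8] and semiclassically in [9], and a related obstruction to stationary states of an oscillating universe was found in [10]. The rigorous theory of resonance widths [11–13] concerns elliptic operators and does not cover (1). We know of no derivation of the lifetime for equation (1) with a nonconstant potential.

In this study, we prove that the quasistationary states exist for the full equation and obtain matching upper and lower bounds on their lifetime. The resulting exponent is the one suggested by averaging (2) over the wave function of the field, a prescription known in chemical physics as the sudden approximation [14]. The proof uses the Feshbach projection, weighted estimates of the Agmon [15] and Carleman types, and the maximum-principle argument of Tang and Zworski [16].

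## 2. DESCRIPTION OF THE MODEL

### *2.1. Potential and Boundary Conditions*

We consider the limit $h\to0$ for the potentials

$$
V(\phi)=\min\{h\,v(x),\,1\},\qquad x=h^{3/2}\phi , \tag{3}
$$

where $v\ge0$ is a fixed real-analytic function. The cutoff at the Planck scale serves only to make $V$ bounded. Every weak power-law potential has this form: for $\lambda\phi^{2q}$ we take $v=x^{2q}$ and $h=\lambda^{1/(3q+1)}$.

Let $\varphi_n(a)$ be the normalized eigenfunctions of $-\partial_a^2+a^2$ on the half-line with $\varphi_n(0)=0$. Their energies and moments are

$$
\epsilon_n=4n+3,\qquad \langle a^{-2}\rangle=2,\qquad c_n\equiv\langle a^4\rangle=6n^2+9n+\tfrac{15}{4}. \tag{4}
$$

We fix $n$ and a number $w$ that measures the energy of the field. We assume that $I=\{x:v(x)\le w\}$ is a compact interval containing $0$, possibly a single point, and that $\liminf_{|x|\to\infty}v>w$. With $y_+=\max(y,0)$, define

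$$
D(x)=\Big|\int_0^x\sqrt{c_n(v-w)_+}\,dx'\Big|,\qquad b(x)=D(x)+\frac{2}{3v(x)},\qquad B=\min_x b(x). \tag{5}
$$

Then $0<B<\infty$. We denote the set of minimum points by $\mathcal M$.

As in [1], the scale factor is restricted to a finite range. Universes that have tunneled are removed by an absorbing wall,

$$
\partial_a\Psi=ip\Psi\quad\text{at }a=A,\qquad A=Rh^{-1/2},\quad p=\beta h^{-1/2}. \tag{6}
$$

The constants $\beta>0$ and $R>\sqrt{3B/2}$ are arbitrary. The last inequality places the wall beyond the barrier for $x\in\mathcal M$.

Fix $k_1$ with $0<k_1<1/\sqrt8$. For $|k|\le k_1$, we define $-\partial_a^2-2k^2/a^2$ by (6) and the regular (Friedrichs) condition $\Psi|_{a=0}=0$, $\partial_a\Psi\in L^2$. For $|k|>k_1$, we allow *any* maximal dissipative realization of this operator. It may reflect at the singularity, absorb there, or mix different values of $k$.

Adding the bounded term $a^2-a^4V$ gives the generator $H$ of a contraction semigroup on $L^2((0,A)\times\mathbb R)$. Let $\Pi$ be the projector on $|k|\le k_0\equiv h^{1/3}$. The loss of norm at the wall gives

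$$
2p\int_0^\infty\|\Pi\Psi(A,t)\|^2dt\le\|\Psi(0)\|^2 . \tag{7}
$$

### *2.2. Main Result*

**Theorem.** *For small $h$, there are a complex number $E$ and a normalized function $\psi=\Pi\psi$, regular at $a=0$, with the following properties. Neither depends on the realization chosen for $|k|>k_1$.*

*(i) For some $u(\phi)$ we have $\|\psi-\varphi_nu\|=O(h^{1/2})$, and*

$$
\operatorname{Re}E=\epsilon_n-c_nhw+O(h^{3/2}),\qquad \Gamma\equiv-2\operatorname{Im}E=e^{-(B+o(1))/h},\qquad \|(\mathsf H-E)\psi\|\le e^{-3B/h}. \tag{8}
$$

*(ii) Let $\Psi(0)$ be any normalized state with $\|\Psi(0)-\psi\|\to0$, and let $P(t)=|\langle\Psi(0),e^{-iHt}\Psi(0)\rangle|^2$. For every $\varepsilon>0$,*

$$
\inf_{0\le t\le e^{(B-\varepsilon)/h}}P(t)\to1,\qquad \sup_{t\ge e^{(B+\varepsilon)/h}}\frac1t\int_0^tP(t')\,dt'\to0 . \tag{9}
$$

*In particular, the first time $\tau$ at which $P=1/2$ satisfies $h\ln\tau\to B$.*

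*(iii) The current $J(\phi)=2\operatorname{Im}(\bar\psi\,\partial_a\psi)|_{a=A}$ has integral $(1+o(1))\Gamma$. The integral of $|J|$ over $x$ outside any fixed neighborhood of $\mathcal M$ is exponentially smaller than $\Gamma$.*

*(iv) Let $v=x^2$ and $w=0$, and put $\mu=h^2$. Let $u_s$ be the normalized eigenfunctions of $4k^2+c_n\mu^2\phi^2$. For each fixed $s$, the state can be chosen so that*

$$
\|\psi-\varphi_nu_s\|\to0,\qquad \operatorname{Re}E=4n+3-2\sqrt{c_n}\,(2s+1)\mu+o(\mu). \tag{10}
$$

The proof occupies Section 3 and Subsections 4.1 and 4.2.

## 3. QUASISTATIONARY STATES

### *3.1. Auxiliary Problem*

We first solve a regularized problem. The regularization is removed in Subsection 3.6.

Put $\gamma=9/10$. A function is called Gevrey if its $j$th derivative is bounded by $C^{j+1}(j!)^{1/\gamma}$ on compact sets. This class contains analytic functions and cutoff functions, and it is closed under products and compositions. The Fourier transform of a compactly supported Gevrey function is $O(e^{-c|\xi|^\gamma})$ [17]. We make three modifications.

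1. Choose $X$ with $D(\pm X)\ge8B$. Let $\tilde v$ be a Gevrey function that equals $v$ on $[-X,X]$, exceeds $w$ outside $I$, and equals $w+1$ for $|x|\ge X+1$. Put $\tilde V=h\tilde v$, $U=a^2-a^4\tilde V$, and $\tilde D=\min(D,8B)$.
2. Replace $k^2$ by $F=k_0^2F_0(k/k_0)$. Here $F_0$ is Gevrey, $F_0(y)=y^2$ for $|y|\le1$, $F_0\ge1$ for $|y|\ge1$, and $F_0$ is a single constant for $|y|\ge2$.
3. Fix a small $\delta>0$ and put $W=a^4\tilde V\zeta(a^2\tilde V)$. The Gevrey function $0\le\zeta\le1$ vanishes below $1-\delta$ and equals $1$ above $1-\delta/2$.

The auxiliary operator is

$$
\tilde H=-\partial_a^2-\frac{2F}{a^2}+U+(1-i)W , \tag{11}
$$

with $\psi(0)=0$ and the condition (6). By construction,

$$
U+W\ge\max(U,\delta a^2/2),\qquad |U-a^2|+W\le Cha^4\le Ca^2 , \tag{12}
$$

and $W=0$ for $a\le\rho h^{-1/2}$, with some fixed $\rho\in(0,R)$.

Let $\|\psi\|_1^2=\|\partial_a\psi\|^2+\|a\psi\|^2$, and let $\|\cdot\|_{-1}$ be the dual norm. Hardy's inequality gives $\|\psi/a\|\le2\|\partial_a\psi\|$. Integration of $\partial_a(a|\psi|^2)$ gives $p\|\psi(A)\|^2\le C\|\psi\|_1^2$. Thus $\tilde H$ is defined by a closed sectorial form whose imaginary part is nonpositive. The real part of this form defines a self-adjoint operator $\tilde H_0$.

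Until the end of Subsection 3.6, $\delta$ is fixed and constants may depend on it. A quantity is called *negligible*, written "negl.", if it is $O(e^{-N/h})$ for every $N$.

**Weights in the field.** Let $\Lambda$ be bounded and Lipschitz in $x$, uniformly in $h$, and also in $a$ if it depends on $a$. We write $\|f\|_\Lambda=\|e^{\Lambda/h}f\|$ and define $\|f\|_{\pm1,\Lambda}$ in the same way.

Apart from a constant of order $k_0^2$, the operator $F$ is a convolution in $\phi$ with a kernel $O(k_0^3e^{-c(k_0|\Delta\phi|)^\gamma})$. Over a distance $\Delta\phi$, the function $\Lambda/h$ changes by at most

$$
Ch^{-1}\min(h^{3/2}|\Delta\phi|,1)\le Ch^{1/20}(k_0|\Delta\phi|)^\gamma .
$$

Hence, at each $a$,

$$
\|Ff\|_\Lambda\le Ch^{2/3}\|f\|_\Lambda . \tag{13}
$$

Suppose that $\Lambda$ is also Lipschitz in $a$, and put $y=e^{\Lambda/h}\psi$. Integration by parts, (13), and Hardy's inequality give

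$$
\operatorname{Re}\langle y,e^{\Lambda/h}(\tilde H-E)\psi\rangle\ge\tfrac12\|\partial_ay\|^2+\int\big[U+W-h^{-2}(\partial_a\Lambda)^2-\operatorname{Re}E\big]|y|^2 . \tag{14}
$$

The same inequality holds for $\tilde H_0$.

**Weights in the momentum.** For a small constant $\sigma>0$, put

$$
\Theta(k)=\sigma h^{-3\gamma/2}\big[\min\{(|k|-k_0/2)_+,\,k_0/2\}\big]^\gamma .
$$

This function vanishes for $|k|\le k_0/2$ and equals $ch^{-21/20}$ for $|k|\ge k_0$. Therefore $(1-\Pi)f$ is negligible whenever $\|e^\Theta f\|\le e^{C/h}$.

Let $G$ be $a^4\tilde V$ or $W$. Then $G/ha^4$ is a constant plus a compactly supported Gevrey function of $x$, uniformly in $a\le A$. Its Fourier component $e^{i\xi x}$ shifts $k$ by $h^{3/2}\xi$ and so changes $\Theta$ by at most $\sigma|\xi|^\gamma$. Since $\int(e^{\sigma|\xi|^\gamma}-1)e^{-c|\xi|^\gamma}d\xi=O(\sigma)$, we have at each $a$

$$
\|e^\Theta Ge^{-\Theta}-G\|\le C\sigma ha^4 . \tag{15}
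$$

### *3.2. Separation of the Scale Factor*

Let $\varphi$ be $\varphi_n$, smoothly cut off between $\rho h^{-1/2}/2$ and $\rho h^{-1/2}$ and then normalized. Round brackets will denote the scalar product in $a$ alone. We write $\psi=\varphi u+\chi$, where $u=(\varphi,\psi)$.

Suppose that $|E-\epsilon_n|\le1$ and $(\tilde H-E)\psi=f+\varphi\,g(\phi)$. For $\Lambda=\Lambda(x)$, put

$$
\mathcal E=\|Fu\|_\Lambda+\|\tilde Vu\|_\Lambda+h^4\|u\|_\Lambda+\|f\|_{-1,\Lambda}.
$$

We claim that

$$
\|\chi\|_{1,\Lambda}\le C\mathcal E, \tag{16}
$$

$$
\big\|(\epsilon_n-E-4F-c_n\tilde V)u-g-(\varphi,f)\big\|_\Lambda\le Ch^{2/3}\mathcal E, \tag{17}
$$

and that the same is true for $\tilde H_0$.

Fix $\phi$, and let $L$ be the one-dimensional operator obtained from (11) by deleting $F$. We first show that, uniformly in $\phi$ and small $h$,

$$
(\varphi,\chi)=0,\quad (L-E)\chi=f'+\alpha\varphi\quad\Longrightarrow\quad\|\chi\|_1\le C\|f'\|_{-1}, \tag{18}
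$$

whatever the number $\alpha$.

If this failed, there would be a sequence with $h\to0$, $\|\chi\|_1=1$, and $\|f'\|_{-1}\to0$. Pairing with $\varphi$ shows that $\alpha$ stays bounded. Pairing with $\chi$ and using (12) shows that $\|\chi\|\ge c>0$. Since $\|\chi\|_1=1$, a subsequence converges in $L^2(0,\infty)$ to a nonzero function $\chi_*\perp\varphi_n$ in the form domain of the oscillator.

By (12), the limit obeys $(-\partial_a^2+a^2-E_*)\chi_*=\alpha_*\varphi_n$. Pairing with $\varphi_n$ gives $\alpha_*=0$. This is impossible, because the simple level $\epsilon_n$ is the only one within unit distance of $\epsilon_n$. Thus (18) holds.

Next, we have

$$
(L-E)\varphi=(\epsilon_n-E)\varphi-\tilde Va^4\varphi+O(e^{-c/h}).
$$

Hence (18) applies with $f'=f+2a^{-2}F(\varphi u+\chi)+\tilde Va^4\varphi u+O(e^{-c/h})u$. We multiply it by the weight and take the norm in $\phi$. By (13) and Hardy's inequality, $\|a^{-2}F\chi\|_{-1,\Lambda}\le Ch^{2/3}\|\chi\|_{1,\Lambda}$. This term can be moved to the left, which proves (16).

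To obtain (17), we pair the equation with $\varphi$ and use (4). Up to exponentially small terms, $\chi$ enters only through $2F(a^{-2}\varphi,\chi)$ and $\tilde V(a^4\varphi,\chi)$. Both are $O(h^{2/3})\|\chi\|_{1,\Lambda}$, and (17) follows.

### *3.3. Existence of the Levels*

Take $E=\epsilon_n-\lambda$ with $\lambda$ small and real. By (16) with $u=0$, the form of $\tilde H_0-E$ restricted to the functions $\chi$ defines a map that is bounded below in norm. Being symmetric, this map is invertible. For any normalized $u$, we can therefore find $\chi$ such that $(\tilde H_0-E)(\varphi u+\chi)=\varphi g$. Estimating $g$ by (17) with $f=0$ and $\Lambda=0$, we obtain

$$
\operatorname{dist}(\epsilon_n-\lambda,\operatorname{spec}\tilde H_0)\le\|(4F+c_n\tilde V-\lambda)u\|+Ch^{2/3}\mathcal E . \tag{19}
$$

Put $\lambda=c_nhw$, and let $u$ be a smooth bump of width $h^{2/3}$ in $x$, centered at an endpoint of $I$. Both terms on the right are then $O(h^{5/3})$. Thus $\tilde H_0$ has a spectral point $E_0=\epsilon_n-c_nhw+O(h^{5/3})$.

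Take a normalized function that solves $(\tilde H_0-E_0)\psi_0=0$ up to a negligible error. Inequality (14) with $\Lambda/h=\delta a^2/4$ gives $\|e^{\delta a^2/4}\psi_0\|_1\le C$. We cut $\psi_0$ off below $a=\rho h^{-1/2}$, where $\tilde H$ and $\tilde H_0$ agree, and obtain

$$
\|(\tilde H-E_0)\psi_0\|\le e^{-c/h}\|\psi_0\| . \tag{20}
$$

Now consider the rectangle $|\operatorname{Re}z-E_0|\le h^4$, $-h^5\le\operatorname{Im}z\le h^7$. We claim that it contains a point $E$ for which

$$
(\tilde H-E)\psi_1=f_1,\qquad\|\psi_1\|=1,\qquad\|f_1\|\le e^{-1/h^2}. \tag{21}
$$

The argument is that of [16]. Suppose that there is no such point. The upper side lies in the resolvent set, and the resolvent there has norm at most $h^{-7}$. By connectedness, the resolvent exists on the whole rectangle, with norm at most $e^{1/h^2}$. The analytic function

$$
\exp\big[-h^{-10}(z-E_0)^2-ih^{-7}(z-E_0)\big]\,(\tilde H-z)^{-1}
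$$

then has norm at most $e^2h^{-7}$ on all four sides. The maximum principle gives the same bound at $z=E_0$, contrary to (20). This proves (21), with

$$
E=\epsilon_n-c_nhw+O(h^{5/3}). \tag{22}
$$

We next show that $\psi_1$ contains almost no large momenta. The function $\psi_\Theta=e^\Theta\psi_1=\varphi u_\Theta+\chi_\Theta$ obeys

$$
(\tilde H-E)\psi_\Theta=f\equiv e^\Theta f_1+K\psi_\Theta ,
$$

where $K$ has norm at most $C\sigma ha^4$ at each $a$, by (15). Since $ha^2\le R^2$,

$$
\|f\|_{-1}\le C\sigma\big(\|\chi_\Theta\|_1+h\|u_\Theta\|\big)+\text{negl.},\qquad \|(\varphi,f)\|\le Ch\|\psi_\Theta\|+\text{negl.}
$$

For sufficiently small $\sigma$, (16), (17), and (22) give $\|\chi_\Theta\|_1\le Ch^{2/3}\|u_\Theta\|+\text{negl.}$ and $\|Fu_\Theta\|\le Ch\|u_\Theta\|+\text{negl.}$ But $F\ge h^{2/3}/4$ wherever $\Theta\neq0$. Hence $\|u_\Theta\|\le1+Ch^{1/3}\|u_\Theta\|+\text{negl.}$, and

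$$
\|e^\Theta\psi_1\|_1\le C . \tag{23}
$$

### *3.4. Distribution of the Scalar Field*

From now on, $\psi_1=\varphi u+\chi$. By (23), $u-\Pi u$ is negligible, and it remains so after multiplication by any of the weights $e^{\Lambda/h}$. Moreover, $F\Pi=k^2\Pi$. Relations (16), (17), and (22) therefore give, for every $\Lambda(x)$,

$$
\|\chi\|_{1,\Lambda}\le Ch^{2/3}\|u\|_\Lambda+\text{negl.}, \tag{24}
$$

$$
\|(-4h^2\partial_x^2+Q)\Pi u\|_\Lambda\le Ch^{1/3}\|\Pi u\|_\Lambda+\text{negl.},\qquad Q=c_n(\tilde v-w). \tag{25}
$$

In particular, $\|u\|\to1$. In this subsection a prime denotes $d/dx$. For $y=e^{\Lambda/h}\Pi u$, integration by parts in (25) gives

$$
4\|hy'\|^2+\int(Q-4\Lambda'^2)|y|^2\le Ch^{1/3}\|y\|^2+\text{negl.} \tag{26}
$$

**Upper bound.** Take $\Lambda=(1-\varepsilon)\tilde D/2$. Outside the $\varepsilon$-neighborhood of $I$, we have $Q-4\Lambda'^2\ge\varepsilon Q\ge c_\varepsilon>0$. Inside it, $\Lambda\le C\varepsilon$. Hence $\|y\|\le C_\varepsilon e^{C\varepsilon/h}$. Since $\varepsilon$ is arbitrary and $\tilde D$ is bounded, we find with the aid of (24) that

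$$
\|u\|_{\tilde D/2}+\|\psi_1\|_{\tilde D/2}\le e^{o(1)/h}. \tag{27}
$$

Thus almost all the norm of $u$ lies in any given neighborhood of $I$.

**Lower bound.** Let $x_*\in\mathcal M$, and let $I_*$ be any open interval containing $x_*$. We will show that

$$
\|u\|_{L^2(I_*)}\ge e^{-(D(x_*)+o(1))/2h}. \tag{28}
$$

For $|x|\le X+1$, take

$$
\Lambda(x)=-\frac12\Big|\int_{x_*}^x\sqrt{Q_++\varepsilon^2}\,dx'\Big| ,
$$

and continue it by constants outside this interval. On each of the intervals $(-X-1,x_*)$ and $(x_*,X+1)$, the derivative $\Lambda'$ is Lipschitz and has a fixed sign. Also, $|\Lambda'|\ge\varepsilon/2$ and $4\Lambda'^2-Q\ge\varepsilon^2$ there.

Put $\mathcal L=-4(h\partial_x-\Lambda')^2+Q$. If $z$ is supported in one of these two intervals, then

$$
\operatorname{Re}\langle hz',\mathcal Lz\rangle=8\int\Lambda'|hz'|^2+O(h)\big(\|z\|^2+\|hz'\|^2\big),
$$

$$
\operatorname{Re}\langle z,\mathcal Lz\rangle=4\|hz'\|^2-\int(4\Lambda'^2-Q)|z|^2 .
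$$

The first identity gives $\|hz'\|^2\le C_\varepsilon(\|\mathcal Lz\|^2+h\|z\|^2)$. The second then gives $\|z\|\le C_\varepsilon\|\mathcal Lz\|$.

We apply this to $y$ multiplied by smooth cutoffs that equal $1$ on the two parts of $[-X,X]\setminus I_*$. The commutators with $\mathcal L$ are $O(h)(\|y\|+\|hy'\|)$, and $\|hy'\|$ is controlled by (26). By (25), the norm of $y$ on $[-X,X]\setminus I_*$ is at most $C_\varepsilon h^{1/3}\|y\|+\text{negl.}$

For $|x|\ge X$ we have $\Lambda\le-7B/2$, so the norm of $y$ in that region is at most $e^{-7B/2h}$. On the other hand, the concentration of $u$ near $I$ gives

$$
\|y\|\ge\tfrac12e^{-(D(x_*)/2+C\varepsilon)/h},
$$

where $D(x_*)<B$. Consequently, almost all the norm of $y$ lies in $I_*$. Since $\Lambda\le0$ and $\varepsilon$ is arbitrary, (28) follows.

### *3.5. Widths of the Levels*

The action under the barrier is

$$
S(a,x)=h\int_0^a\sqrt{U_+}\,da'=\frac{1-(1-ha^2\tilde v)_+^{3/2}}{3\tilde v},
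$$

with the value $ha^2/2$ where $\tilde v=0$. It is bounded and Lipschitz in $x$, uniformly for $a\le A$.

Put $S_A=S(A,x)$ and $\tilde b=\tilde D+2S_A$. If $R^2\tilde v\ge1$, then $2S_A=2/(3\tilde v)$. Otherwise $2S_A\ge2R^2/3>B$. Hence $\tilde b$ has minimum $B$, attained exactly on $\mathcal M$. On the support of $W$, we have $S_A-S\le R^2\delta$.

Taking the imaginary part of (21), we find that $\Gamma=-2\operatorname{Im}E$ differs negligibly from

$$
\Gamma_1=2\|W^{1/2}\psi_1\|^2+2p\|\psi_1(A)\|^2 .
$$

**Upper bound.** Use (14) with $\Lambda=\tilde D/2+(1-\varepsilon)S$. By (12), the bracket in (14) is at least $\varepsilon\delta a^2/2-\operatorname{Re}E$. It is thus at least $\varepsilon\delta a^2/4$ outside an interval of $a$ that does not depend on $h$. On that interval $S/h$ is bounded, and (27) applies. Since $\varepsilon$ is arbitrary,

$$
\|\psi_1\|_{1,\tilde D/2+S}\le e^{o(1)/h},\qquad \|W^{1/2}\psi_1\|_{\tilde b/2}+\|\psi_1(A)\|_{\tilde b/2}\le e^{(R^2\delta+o(1))/h}. \tag{29}
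$$

In particular, $\Gamma_1\le e^{-(B-2R^2\delta-o(1))/h}$.

**Propagation in the scale factor.** Let $\Xi$ satisfy

$$
(-\partial_a^2-2F/a^2+U-E)\,\Xi=f,\qquad 1\le a\le A. \tag{30}
$$

Put $\mathcal N^2=|\partial_a\Xi|^2+\omega^2|\Xi|^2$, where $\omega^4=U^2+\varepsilon^4h^{-2}$. Up to powers of $h$, $\mathcal N$ is comparable to $|\Xi|+|\partial_a\Xi|$. We have

$$
0\le\frac{U+\omega^2}{\omega}\le2\sqrt{U_+}+\varepsilon h^{-1/2},\qquad \frac{|\partial_a\omega^2|}{\omega^2}+\frac{|E|}{\omega}\le C_\varepsilon h^{1/2}.
$$

Differentiation of $\mathcal N^2$ therefore gives

$$
|\partial_a\mathcal N^2|\le\big(2\sqrt{U_+}+\varepsilon h^{-1/2}+C_\varepsilon h^{1/2}\big)\mathcal N^2+2\mathcal N\big(|f|+2|F\Xi|\big).
$$

Multiply this by $e^{2(\Lambda\mp S)/h}$, with $\Lambda=\Lambda(x)$, and integrate over $\phi$. The derivative of the weight cancels the term $2\sqrt{U_+}$. By (13), the term containing $F$ contributes a rate of at most $C_\varepsilon h^{7/6}$. Over an interval of length $Rh^{-1/2}$, the remaining rates produce a factor of at most $C_\varepsilon e^{R\varepsilon/h}$. Gronwall's inequality now yields, for $1\le a\le A$,

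$$
\|\mathcal N(a)\|_{\Lambda-S}\le e^{o(1)/h}\big(\|\mathcal N(1)\|_{\Lambda-S}+\|f\|_{\Lambda-S}\big), \tag{31}
$$

$$
\|\mathcal N(a)\|_{\Lambda+S}\le e^{o(1)/h}\big(\|\mathcal N(A)\|_{\Lambda+S}+\|f\|_{\Lambda+S}\big). \tag{32}
$$

The norms of $f$ here are taken over both variables.

**Lower bound.** The function $\psi_1$ obeys (30) with $f=f_1-(1-i)W\psi_1$. Up to powers of $h$ and a negligible term, this source and the data at $a=A$ are bounded by $\sqrt{\Gamma_1}$. We use (32) with $\Lambda=-S_A$, so that $\Lambda+S\le0$, and find

$$
\|\psi_1(a)\|_{-S_A}\le e^{o(1)/h}\sqrt{\Gamma_1}+\text{negl.},\qquad 1\le a\le2 .
$$

Because of (24) and $\int_1^2\varphi^2da\ge c>0$, the same bound holds for $\|u\|_{-S_A}$. But (28), with $I_*$ shrinking to $x_*$, gives $\|u\|_{-S_A}\ge e^{-(B+o(1))/2h}$. We conclude that

$$
e^{-(B+o(1))/h}\le\Gamma\le e^{-(B-2R^2\delta-o(1))/h}. \tag{33}
$$

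### *3.6. Return to the Exact Equation*

To remove $W$, let $\Xi$ solve (30) with $f=(1-i)W\psi_1$ and zero data at $a=1$, and put $\Xi=0$ for $a<1$. This is an ordinary differential equation with bounded operator coefficients, so the solution exists. The sum $\psi_2=\psi_1+\Xi$ obeys

$$
(-\partial_a^2-2F/a^2+U-E)\psi_2=f_1,\qquad 0<a<A .
$$

Take $\Lambda=\tilde D/2+2S_A$ in (31). Then $\Lambda-S\ge\tilde b/2$ everywhere, and $\Lambda-S\le\tilde b/2+R^2\delta$ on the support of $W$. By (29),

$$
\sup_a\big(\|\Xi(a)\|_{\tilde b/2}+\|\partial_a\Xi(a)\|_{\tilde b/2}\big)\le e^{(2R^2\delta+o(1))/h}. \tag{34}
$$

In particular, $\Xi$ is exponentially small if $\delta$ is small.

By (15) and (23), $e^\Theta\Xi$ obeys a second-order equation whose coefficient and source have norm $O(1/h)$. On an interval of length $Rh^{-1/2}$, this function and its derivative are therefore at most $e^{C/h}$. It follows that $(1-\Pi)\psi_2$, its data at $a=A$, and $(1-\Pi)U\psi_2$ are all negligible.

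We now define $\psi=\Pi\psi_2/\|\Pi\psi_2\|$. Since $F\Pi=k^2\Pi$,

$$
(\mathsf H-E)\Pi\psi_2=\Pi f_1+(1-\Pi)U\psi_2-U(1-\Pi)\psi_2+a^4(\tilde V-V)\Pi\psi_2 .
$$

The first three terms are negligible. The last is supported in $|x|\ge X$, where $\tilde D=8B$. By (27) and (34), it is at most $e^{-(4B-2R^2\delta-o(1))/h}$. For small $\delta$, this proves the bound on the residual in (8).

All the estimates hold for every fixed small $\delta$ once $h$ is small enough. We may therefore let $\delta$ tend to zero with $h$, so slowly that the errors $C_\delta h^{5/3}$ in (22) and $C_\delta h^{2/3}$ in (24) are $O(h^{3/2})$ and $O(h^{1/2})$. Together with (33), this proves (i). In addition, (29) and (34) give

$$
\|\psi(A)\|_{\tilde b/2}+\|\partial_a\psi(A)\|_{\tilde b/2}\le e^{o(1)/h}. \tag{35}
$$

Taking the imaginary part of $\langle\psi,\mathsf H\psi\rangle$, we obtain $\int J\,d\phi=\Gamma+O(e^{-3B/h})$. Outside a neighborhood of $\mathcal M$ we have $\tilde b\ge B+c$ with $c>0$, so (35) proves (iii).

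## 4. EVOLUTION OF THE UNIVERSE

### *4.1. Survival in the Prebarrier Region*

Let $\Psi(t)=e^{-iHt}\Psi(0)$, where for the moment $\Psi(0)$ is a normalized vector in the domain of $H$. Put

$$
Z(t)=\langle\psi,\Psi(t)\rangle,\qquad r=(\mathsf H-E)\psi,\qquad j=(\partial_a\psi+ip\psi)|_{a=A}.
$$

Only the modes $|k|\le k_0$ of $\Psi$ enter $\langle\psi,H\Psi\rangle$. For these modes, both functions obey the regular condition at $a=0$. Green's formula therefore has a boundary term only at the wall:

$$
i\frac{dZ}{dt}=\bar EZ+\eta(t),\qquad \eta(t)=\langle r,\Psi(t)\rangle+\langle j,\Pi\Psi(A,t)\rangle . \tag{36}
$$

The first term of $\eta$ is bounded by $\|r\|$. By (7), the second has norm at most $\|j\|/\sqrt{2p}$ in $L^2(0,\infty)$.

We have $|e^{i\bar Et}|=e^{-\Gamma t/2}$. Integration of (36) forward from $t=0$ gives

$$
|Z(t)|\ge|Z(0)|-t\|r\|-\|j\|\sqrt{t/2p}. \tag{37}
$$

Since $|Z|\le1$, we can also integrate backward from $t=\infty$, which gives

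$$
|Z(t)|\le\int_t^\infty e^{-\Gamma(t'-t)/2}|\eta(t')|\,dt' .
$$

Young's inequality for convolutions then yields

$$
\frac1t\int_0^t|Z|^2dt'\le\frac{8\|r\|^2}{\Gamma^2}+\frac{4\|j\|^2}{p\,\Gamma^2\,t}. \tag{38}
$$

Both estimates extend by continuity to all normalized initial states.

By (8) and (35), we have $\|r\|\le e^{-3B/h}$, $\Gamma=e^{-(B+o(1))/h}$, and $\|j\|^2/p\le e^{-(B-o(1))/h}$. Finally, $Z(t)$ differs from $\langle\Psi(0),\Psi(t)\rangle$ by at most $\|\Psi(0)-\psi\|$. Thus (37) and (38) prove (ii). The only property of the modes $|k|>k_1$ that has been used is that their evolution does not create probability.

### *4.2. Massive Scalar Field*

Let $v=x^2$, $w=0$, and $\mu=h^2$. We again keep $\delta$ fixed at first. The eigenvalues of $4k^2+c_n\mu^2\phi^2$ are $\lambda_s=2\sqrt{c_n}(2s+1)\mu$.

The function $u_s$ has width $O(h)$ in $k$ and $O(h^{1/2})$ in $x$. The modifications of Subsection 3.1 therefore change its equation by less than any power of $h$. Using $u_s$ in (19), where now $\mathcal E=O(\mu)$, we obtain (21) with

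$$
E=\epsilon_n-\lambda_s+O(h^{2/3}\mu).
$$

This value satisfies (22), so all the subsequent arguments apply.

It remains to identify the state. Put $\hat u=\Pi u$. By (17),

$$
\|(4k^2+c_n\tilde V-\lambda_s)\hat u\|\le Ch^{2/3}\big(\|k^2\hat u\|+\|\tilde V\hat u\|+\mu\big). \tag{39}
$$

Integration by parts gives

$$
2\operatorname{Re}\langle k^2\hat u,\tilde V\hat u\rangle\ge-\sup|\partial_\phi^2\tilde V|\ge-C\mu^2 .
$$

Hence $\|k^2\hat u\|+\|\tilde V\hat u\|\le C\|(4k^2+c_n\tilde V)\hat u\|+C\mu$. By (39), both norms on the left are $O(\mu)$.

Now cut $\hat u$ off smoothly to $|x|<X$. This changes it by $O(\|\tilde V\hat u\|/h)=O(h)$. It also adds a commutator of size $O(h^{3/2}\|k\hat u\|+h^3)=O(h^{1/2}\mu)$ to (39). The result solves the exact oscillator equation with an error $o(\mu)$. The oscillator levels are simple and have spacing $4\sqrt{c_n}\mu$, so $u$ approaches $u_s$ up to a phase. Letting $\delta\to0$ slowly, as before, proves (iv) and completes the proof of the theorem.

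### *4.3. Parameters of the Early Universe*

A frozen field in the classically accessible range has $V\le hw$. According to (2), it would give $h\ln\tau\ge2/(3w)$, whereas $B\le2/(3w)$.

Suppose that $v'\ne0$ at an endpoint of $I$. Just outside this point, $D$ grows as the $3/2$ power of the distance, while $2/(3v)$ decreases linearly. Hence $B<2/(3w)$, and the frozen formula overestimates the lifetime by an exponentially large factor.

For $V=V_0+\mu^2\phi^2$, we take $h=\sqrt\mu$, $v=v_0+x^2$, and $w=v_0=V_0/h$. Then $b=\sqrt{c_n}(v-v_0)/2+2/(3v)$. Minimization over $v\ge v_0$ gives

$$
\ln\tau\simeq\begin{cases}\dfrac{2}{3V_0}, & V_0\ge V_c,\\[2ex] \dfrac{2}{3V_c}\Big(2-\dfrac{V_0}{V_c}\Big), & 0\le V_0\le V_c,\end{cases}\qquad V_c=\Big(\frac{4\mu}{3\sqrt{c_n}}\Big)^{1/2}. \tag{40}
$$

The current is concentrated at $V_*=\max(V_0,V_c)$. Thus the exponent (2), evaluated at the minimum of the potential, is correct precisely when $V_0\ge V_c$. A sharp change between two tunneling regimes was seen numerically in a different model in [8].

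For $V_0=0$, parts (ii) and (iv) apply directly to the product states $\varphi_n(a)u_s(\phi)$. The leading coefficients do not depend on $s$ and are listed in the table.

**Table.** Limiting coefficients for $V=\mu^2\phi^2$ as $\mu\to0$

| $n$ | $c_n$ | $\mu^{1/2}\ln\tau=2(c_n/9)^{1/4}$ | $V_*/\mu^{1/2}$ |
|---|---|---|---|
| 0 | 3.75 | 1.607 | 0.830 |
| 1 | 18.75 | 2.403 | 0.555 |
| 2 | 45.75 | 3.003 | 0.444 |

The lifetime grows with $n$, because a larger universe confines the field more tightly. At frozen $V$ the order is the opposite [1]. Relation (9) also shows that the transitions $n\to n+1$ discussed in [1] do not accumulate for these states. The probability of any other value of $n$ tends to zero throughout the interval $t\le e^{(B-\varepsilon)/h}$.

For $V=\lambda\phi^{2q}$ and $w=0$, the same minimization gives

$$
V_*=\lambda^{1/(3q+1)}\Big(\frac{4q}{3\sqrt{c_n}}\Big)^{2q/(3q+1)},\qquad \ln\tau\simeq\frac{2(3q+1)}{3(q+1)V_*}. \tag{41}
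$$

The usual tunneling weight $e^{-2/(3V)}$ [18] increases with $V$ and has no peak for these potentials. In [19], a peak was obtained by including one-loop corrections. Here it is produced by the tail of the prebarrier state, and it lies well below the Planck density when the coupling is weak.

As an illustration that is not part of the proof, we may continue from $V_*$ with the classical slow-roll equations. For the massive field with $n=0$, they give $3\phi_*^2/4\simeq0.62\,\mu^{-3/2}$ e-foldings. On this estimate, a universe whose field is initially at the minimum of the potential emerges into a long inflationary stage.

## 5. CONCLUSION

The quasistationary states of the Friedmann universe with radiation persist when the kinetic term of the scalar field is retained exactly. Their lifetime exponent is given by (5). It is independent of the position and strength of the absorbing wall and of the treatment of the modes that fall to the singularity. The frozen-field exponent is recovered only when the minimum in (5) is attained in the classically accessible range of the field. In all other cases, the universe decays exponentially faster, through a rare large value of the field.

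The result concerns the homogeneous model with the factor ordering of [1], a fixed level $n$, and the limit of a weak potential. It determines the exponent of the lifetime but not the prefactor. The function $\psi$ is an approximate solution and need not be purely outgoing at the wall. For this reason, the physical lifetime has been defined by the exact evolution in (9).

## REFERENCES

1. Kuzmichev, V.V., Phys. At. Nucl., 1999, vol. 62, p. 708; gr-qc/0002029.
2. Gielen, S. and Menéndez-Pidal, L., arXiv:2005.05357.
3. Kuzmichev, V.V., Phys. At. Nucl., 1999, vol. 62, p. 1524; gr-qc/0002030.
4. Kuzmichev, V.E. and Kuzmichev, V.V., Eur. Phys. J. C, 2002, vol. 23, p. 337; astro-ph/0111438.
5. Maydanyuk, S.P., arXiv:0812.5081.
6. Mithani, A.T. and Vilenkin, A., arXiv:1503.00400.
7. Rubakov, V.A., Phys. Lett. B, 1984, vol. 148, p. 280.
8. Levkov, D., Rebbi, C., and Rubakov, V.A., gr-qc/0206028.
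9. Hong, J., Vilenkin, A., and Winitzki, S., gr-qc/0210034.
10. Damour, T. and Vilenkin, A., arXiv:1907.04029.
11. Helffer, B. and Sjöstrand, J., Mém. Soc. Math. France, 1986, nos. 24–25.
12. Dalla Venezia, M. and Martinez, A., arXiv:1603.06791.
13. Martinez, A. and Sordoni, V., arXiv:1506.07599.
14. Benderskii, V.A., Makarov, D.E., and Wight, C.A., Chemical Dynamics at Low Temperatures, New York: Wiley, 1994.
15. Agmon, S., Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations, Princeton: Princeton Univ. Press, 1982.
16. Tang, S.-H. and Zworski, M., Math. Res. Lett., 1998, vol. 5, p. 261.
17. Rodino, L., Linear Partial Differential Operators in Gevrey Spaces, Singapore: World Sci., 1993.
18. Vilenkin, A., Phys. Rev. D, 1988, vol. 37, p. 888.
19. Barvinsky, A.O. and Kamenshchik, A.Yu., Phys. Lett. B, 1994, vol. 332, p. 270.
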